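\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\smallskip\noindent\ignorespaces}

\title{Artemis graphs: a short proof of perfect contractility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maffray and Trotignon proved that a graph with no odd hole, no long antihole and no prism has a special even pair among the common neighbours of any anticonnected set, unless these common neighbours form a clique. Such graphs are therefore perfectly contractile. We give a short, self-contained proof. Its three main steps are all applications of one lemma about holes.
\end{abstract}

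\section{Introduction}

One way to colour a graph is to merge two non-adjacent vertices, repeat until a clique remains, and give one colour to each vertex of that clique. A careless merger may waste colours. Fonlupt and Uhry~\cite{FU} showed that none is wasted when the two vertices form an \emph{even pair}, meaning that no induced path of odd length joins them. Following Bertschi~\cite{B}, a graph is \emph{perfectly contractile} if each of its induced subgraphs can be reduced to a clique by such mergers.

Everett and Reed conjectured that the graphs with no odd hole, no long antihole and no prism, known as \emph{Artemis graphs}, are perfectly contractile (see~\cite{E}). Linhares Sales and Maffray~\cite{LM} found even pairs in the square-free case. Maffray and Trotignon~\cite{MT} then settled the conjecture by proving Theorem~\ref{main} below, which is also the main theorem of Trotignon's thesis~\cite[Th\'eor\`eme 5.2]{T}. L\'ev\^eque, Maffray, Reed and Trotignon~\cite{LMRT} derived a fast colouring algorithm from their proof. Chudnovsky and Seymour~\cite{CS} adapted the method, under different hypotheses, to shorten the proof of the strong perfect graph theorem. Short proofs that even pairs exist are known for two subclasses, Meyniel graphs and weakly chordal graphs~\cite{TV}. For the full theorem, the only earlier proof we know is that of~\cite{MT,T}.

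That proof locates two cliques, defines a relation on each by means of odd paths, shows that the relations are antisymmetric and transitive, and shows that two maximal elements form a special even pair. Antisymmetry and the special property each take a long analysis \cite[Lemmes 5.6 and 5.8]{T}.

We start from the same two cliques, but we need neither the orders nor these two analyses. The new ingredient is Lemma~\ref{key}. It strengthens \cite[Lemme 4.11]{T}, in which a path must contain a \emph{common} neighbour of an anticonnected set. We only ask that each vertex of the set have a neighbour of its own. This lets us add to the set the very vertex whose behaviour previously had to be analysed.

Section~\ref{basic} fixes the terminology. Section~\ref{rr} proves the case of the Roussel--Rubio lemma that we need, and then Lemma~\ref{key}. Section~\ref{artemis} proves the theorem. No result from the literature is assumed in the proofs.

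\section{Basic notions}\label{basic}

Graphs are finite and simple. All subgraphs, and in particular all \emph{paths}, are induced, and we identify them with their vertex sets. A vertex \emph{sees} its neighbours and \emph{misses} the other vertices. The length of a path or cycle is its number of edges. A \emph{hole} is an induced cycle of length at least~4. \emph{Antipaths} and \emph{antiholes} are the paths and holes of the complement, where their length is measured. An antihole is \emph{long} if its length is at least~5.

A non-empty set of vertices is \emph{connected} if it induces a connected graph, and \emph{anticonnected} if it does so in the complement. If two non-adjacent vertices outside a connected set $F$ have neighbours in $F$, then a path with interior in $F$ joins them. We use this fact and its complementary form freely. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We write $N(F)$ for the set of vertices outside $F$ with a neighbour in~$F$.

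A vertex is \emph{$X$-complete} if it sees every vertex of $X$, and $C(X)$ is the set of these vertices; it is disjoint from $X$. An \emph{$X$-edge} is an edge with both ends in $C(X)$. A hole with an $X$-edge is disjoint from $X$, since a hole has no triangle. A \emph{hat} of a hole $H$ at an edge $uv$ is a vertex whose neighbours in $H$ are exactly $u$ and~$v$.

A \emph{prism} consists of two disjoint triangles and three disjoint paths linking them, with no other edge. A \emph{quasi-prism} with \emph{ends} $a,b$ consists of four disjoint paths
\[
S_1=a\cdots a',\qquad S_2=b\cdots b',\qquad S_3=c\cdots c',\qquad S_4=d\cdots d',
\]
where $c\ne c'$ and $d\neq d'$, and the only edges between these paths are those of the triangles $a'cd$ and $b'c'd'$. It is \emph{strict} if $a\ne a'$ or $b\ne b'$. Each of its vertices lies on a path of length at least~3 from $a$ to~$b$.

From now on, $G$ is an Artemis graph.

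\section{The Roussel--Rubio lemma}\label{rr}

\subsection{A proof for Artemis graphs}

The first lemma is due to Roussel and Rubio~\cite{RR} for paths, and to Chudnovsky, Robertson, Seymour and Thomas~\cite[2.10]{CRST} for holes. In Artemis graphs one short argument covers both. Treating stable sets separately, and deleting either of two vertices from a non-stable set, is the usual scheme \cite{RR,MT}; see \cite{C,TV} for other short proofs.

\begin{lemma}\label{leap}
Let $P=p_0\cdots p_n$ be a path or a hole of $G$, with $n\ge5$ odd, and put $P^*=\{p_1,\dots,p_{n-1}\}$. Let $X$ be an anticonnected set disjoint from $P$, with $P\cap C(X)=\{p_0,p_n\}$. Then either
\begin{itemize}
\item[(a)] some vertex of $X$ has no neighbour in $P^*$; or
\item[(b)] there are non-adjacent $x,y\in X$ with $N(x)\cap P^*=\{p_1\}$ and $N(y)\cap P^*=\{p_{n-1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $X$ minimal subject to the hypotheses. Suppose that $X$ is not stable. Choose $x,y\in X$ at maximum distance in the complement of $G[X]$. Then $x$ sees $y$, and both $X\setminus\{x\}$ and $X\setminus\{y\}$ are anticonnected. By minimality, there are $p,q\in P^*$ whose only non-neighbours in $X$ are $x$ and $y$ respectively. An antipath from $x$ to $y$ in $X$ has at least three vertices. If $p$ misses $q$, adding $p,q$ to it gives a long antihole. If $p$ sees $q$, then one of $p_0,p_n$ misses both, and adding this vertex as well gives a long antihole. So $X$ is stable.

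Call $(i,j)$ a \emph{gap} of $x\in X$ if $j\ge i+2$ and $x$ sees $p_i,p_j$ but none of $p_{i+1},\dots,p_{j-1}$. This gap \emph{covers} $i+1,\dots,j-1$. Each of $1,\dots,n-1$ is covered by some gap. Assume that (a) fails, so that $(0,n)$ is not a gap. Then every gap gives a hole $xp_i\cdots p_j$, so $i$ and $j$ have the same parity. Call the gap \emph{even} or \emph{odd} accordingly.

Let $h$ be the least positive integer covered by no even gap. A gap covering $n-1$ is odd, so $h\le n-1$. Thus $h$ is covered by an odd gap $(i',j')$, say of $x$. Since $1\le i'<h$, some even gap $(i,j)$, say of $y$, covers $i'$. It does not cover $h$, so $i<i'<j<j'$. Now $xp_{i'}\cdots p_jy$ is an odd path whose ends see both $p_0$ and $p_n$. As there is no odd hole, both $p_0$ and $p_n$ have a neighbour in its interior. Hence $i'=1$ and $j=n-1$, which gives~(b).
\end{proof}

\begin{lemma}[\cite{RR,MT}]\label{parity}
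Let $X$ be an anticonnected set of $G$.
\begin{itemize}
\item[(a)] If a path is disjoint from $X$ and has $X$-complete ends, then its length and its number of $X$-edges have the same parity.
\item[(b)] If a hole has an odd number of $X$-edges, then it has exactly two $X$-complete vertices, and they are adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), cut the path at its $X$-complete vertices. It suffices to exclude a piece $p_0\cdots p_n$ with $n\ge3$ odd. If $n=3$, an antipath from $p_1$ to $p_2$ with interior in $X$ forms a long antihole with $p_0,p_3$. If $n\ge5$, outcome (a) of Lemma~\ref{leap} gives an odd hole, and outcome (b) gives a prism with triangles $xp_0p_1$ and $yp_np_{n-1}$.

For (b), suppose that two non-adjacent vertices of the hole are $X$-complete. Applying (a) to the two paths of the hole between them shows that the hole is odd, a contradiction.
\end{proof}

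\subsection{Variants for connected sets}

We now examine how a connected set can attach to a hole. The first lemma is a form of an observation of Reed \cite[Lemme 4.7]{T}, and the second deals with holes of length~4.

\begin{lemma}\label{hat}
Let $x$ be a hat of a hole $H$ of $G$ at $uv$, and let $F$ be a connected set anticomplete to $\{u,v\}$. If $x$ has a neighbour in $F$, then no vertex of $H$ has one.
\end{lemma}

\begin{proof}
Write $H=p_0\cdots p_n$ with $p_0=u$ and $p_n=v$, so $n$ is odd. If the lemma fails, take a shortest path $xr_1\cdots r_m$ with $r_1,\dots,r_m\in F$, $m\ge1$, such that $r_m$ has a neighbour in $H$. This path is disjoint from $H$. Let $p_i$ and $p_j$ be the first and last neighbours of $r_m$ in $H$, so $0<i\le j<n$. The holes $xr_1\cdots r_mp_i\cdots p_0$ and $xr_1\cdots r_mp_j\cdots p_n$ are even, so $i+(n-j)$ is even and $i\ne j$. If $j=i+1$, these two holes form a prism. Otherwise $r_mp_j\cdots p_np_0\cdots p_i$ is an odd hole.
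\end{proof}

\begin{lemma}\label{anti}
Let $Q=q_0\cdots q_k$ be an antipath of $G$ with $k\ge4$. Let $F$ be a connected set disjoint from $Q$ and anticomplete to $\{q_0,q_k\}$. Then no two consecutive vertices of $Q$ both have neighbours in~$F$.
\end{lemma}

\begin{proof}
Take a counterexample with $F$ minimal. Let $q_i,\dots,q_j$, with $0<i<j<k$, be a maximal run of vertices having neighbours in $F$. If $|F|=1$, then $F\cup\{q_{i-1},\dots,q_{j+1}\}$ is a long antihole, so $|F|\ge2$. By minimality, $F$ is the interior of a path between any two consecutive vertices of the run. Thus $F$ is a path $f_1\cdots f_m$, the only neighbour in $F$ of $q_i,q_{i+2},\dots$ is $f_1$, and that of $q_{i+1},q_{i+3},\dots$ is $f_m$, up to the end of the run. One of $q_0,q_k$ sees both $q_i$ and $q_{i+1}$, and so closes a hole of length $m+3$. Hence $m$ is odd.

If $j=i+1$, then $q_if_1\cdots f_mq_{i+1}q_{i-1}q_{i+2}$ is an odd hole. If $j=i+2$, then $F\cup\{q_{i-1},\dots,q_{i+3}\}$ is a prism with triangles $f_1q_iq_{i+2}$ and $q_{i+1}q_{i+3}q_{i-1}$. If $j\ge i+3$, then $q_if_1\cdots f_mq_{i+3}$ is an odd hole.
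\end{proof}

Our main tool says that Lemma~\ref{hat} remains true when the hat is replaced by an anticonnected set.

\begin{lemma}\label{key}
Let $H$ be a hole of $G$, let $uv$ be an edge of $H$, and let $X$ be an anticonnected set with $H\cap C(X)=\{u,v\}$. Let $F$ be a connected set anticomplete to $\{u,v\}$. If every vertex of $X$ has a neighbour in $F$, then no vertex of $H$ has one.
\end{lemma}

\begin{proof}
Write $H=p_0\cdots p_n$ with $p_0=u$ and $p_n=v$, and suppose that some $p_i$ has a neighbour in $F$. If $2\le i\le n-2$, add $p_2,\dots,p_{n-2}$ to $F$. So we may assume that $p_1$ or $p_{n-1}$ has a neighbour in~$F$.

If $n=3$, join $p_2$ to $p_1$ by an antipath with interior in $X$. It extends to an antipath $p_0p_2\cdots p_1p_3$ that contradicts Lemma~\ref{anti}. So $n\ge5$. By Lemma~\ref{hat}, $X$ contains no hat of $H$, so it contains vertices $x,y$ as in Lemma~\ref{leap}(b).

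Let $R$ be a minimal connected subset of $F$ in which both $x$ and $p_{n-1}$, or both $y$ and $p_1$, have neighbours. By symmetry, $R$ is the interior of a path $xr_1\cdots r_mp_{n-1}$. Since $p_n$ closes this path into a hole, $m$ is odd. The vertex $y$ has a neighbour $r_j$, for otherwise $p_0xr_1\cdots r_mp_{n-1}y$ is an odd hole. The vertex $p_1$ also has a neighbour in $R$, by Lemma~\ref{hat}, because $x$ is a hat of the hole $p_0\cdots p_{n-1}y$ at $p_0p_1$.

By the minimality of $R$, every neighbour $r_h$ of $p_1$ satisfies $\{h,j\}=\{1,m\}$. So $p_1$ has exactly one neighbour in $R$, either $r_1$ or $r_m$. Accordingly, $p_0p_1r_1\cdots r_mp_{n-1}p_n$ or $p_0p_1r_mp_{n-1}p_n$ is an odd hole.
\end{proof}

\section{Artemis graphs}\label{artemis}

\subsection{Special even pairs}

A set $T$ is \emph{interesting} if it is anticonnected and $C(T)$ contains two non-adjacent vertices. An even pair $\{a,b\}$ is \emph{special} if no strict quasi-prism has ends $a,b$. The graph $G/ab$ is obtained by replacing $a$ and $b$ by one vertex with neighbourhood $N(a)\cup N(b)$. The following known lemma explains the definition. It is needed only for the corollary.

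\begin{lemma}[\cite{E}]\label{contract}
If $\{a,b\}$ is a special even pair of $G$, then $G/ab$ is an Artemis graph.
\end{lemma}

\begin{proof}
A forbidden subgraph $J$ of $G/ab$ contains the new vertex $w$, and neither $a$ nor $b$ sees all the neighbours of $w$ in $J$. Any two adjacent neighbours of $w$ are both seen by $a$ or both seen by $b$, since no path of length~3 joins $a$ to~$b$.

If $J$ is an odd hole, replacing $w$ by $a,b$ gives an odd path from $a$ to $b$. Suppose that $J$ is an antihole $wq_1\cdots q_k$ with $k\ge6$. By Lemma~\ref{anti}, neither $a$ nor $b$ sees two consecutive $q_i$, so they see $q_2,\dots,q_{k-1}$ alternately. Then neither sees both ends of the edge $q_2q_5$, a contradiction.

The antiholes of lengths 5 and 6 are a hole and a prism, so it remains to consider a prism $J$. If $w$ has degree~2 in $J$, replacing it by $a,b$ gives a strict quasi-prism with ends $a,b$. So $w$ lies in a triangle $wcd$ and has a third neighbour $e$. We may assume that $a$ sees $c,d$ and misses $e$, and that $b$ sees $e$ and misses $d$. If $b$ misses $c$, we again get such a quasi-prism. Otherwise take the even path $ad\cdots eb$ that uses the two paths of the prism not containing $c$. Replacing $a$ by $c$ turns it into an odd hole.
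\end{proof}

\begin{theorem}[Maffray and Trotignon \cite{MT,T}]\label{main}
For every interesting set $T$ of an Artemis graph $G$, some special even pair of $G$ lies in $C(T)$.
\end{theorem}

\begin{corollary}\label{cor}
An Artemis graph that is not a clique has a special even pair. Artemis graphs are perfectly contractile.
\end{corollary}

\begin{proof}
If the graph has a path of length~2, its middle vertex forms an interesting set, and Theorem~\ref{main} applies. Otherwise its components are cliques, and two vertices in different components form a special even pair. The second assertion follows by induction from Lemma~\ref{contract}, since the class is closed under taking induced subgraphs.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The two cases and the sets $Z,A,B$ below are those of~\cite{MT}. So are the idea of cutting the path in (6) and that of finding two $T$-complete vertices in a triangle in~(7). The rule for choosing $a$ in (4) comes from~\cite{LMRT}, where it is justified through the orders of~\cite{MT}.

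We use induction on $|V(G)|$. Enlarging $T$ can only shrink $C(T)$, so we may assume that $T$ is a maximal interesting set. Put $C=C(T)$. For $z\notin T\cup C$, the set $T\cup\{z\}$ is anticonnected but not interesting. Hence:

\claim{1}{For every $z\notin T\cup C$, the set $C(T\cup\{z\})=N(z)\cap C$ is a clique.}
A clique meets a hole in at most two vertices. So Lemma~\ref{key} with $X=T\cup\{z\}$ gives:

\claim{2}{Let $uv$ be a $T$-edge of a hole $H$, and let $z\notin T\cup C$ see both $u$ and $v$. Then no connected set anticomplete to $\{u,v\}$ contains a vertex of $C$, a neighbour of $z$, and a neighbour of some vertex of~$H$.}
An \emph{outer path} is a path of length at least~2 with ends in $C$ and interior outside $T\cup C$. Note that a path of length at least~3 contains no common neighbour of its ends. In particular, it avoids $T$ if its ends are in~$C$.

\medskip\noindent\textbf{Case 1:} \emph{$G$ has no outer path.}

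\smallskip\noindent
The graph $G[C]$ is smaller than $G$ and is not a clique. By induction, as in Corollary~\ref{cor}, it has a special even pair $\{a,b\}$. Every path of length at least~3 from $a$ to $b$ in $G$ avoids $T$ and contains no outer path, so it lies in $C$. Hence so does every quasi-prism with ends $a,b$, and $\{a,b\}$ is a special even pair of~$G$.

\medskip\noindent\textbf{Case 2:} \emph{$G$ has an outer path.}

\smallskip\noindent
Let $Z=z_1\cdots z_k$ be the interior of a shortest one. By Lemma~\ref{parity}(a), $k$ is odd, and by (1), $k\ge3$. Put
\[
A=\{v\in C: N(v)\cap Z=\{z_1\}\},\qquad B=\{v\in C: N(v)\cap Z=\{z_k\}\}.
\]
These sets are non-empty, and they are cliques by (1). They are anticomplete, since an edge between them would form an odd hole with~$Z$.

\claim{3}{A vertex $w\in C\setminus(A\cup B)$ with a neighbour in $Z$ sees all of $A\cup B$.}
As $w\notin B$, it has a neighbour in $Z\setminus\{z_k\}$. If it missed a vertex of $A$, a shorter outer path would join them. The same argument applies to $B$. This proves~(3).

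\claim{4}{There is $a\in A$ such that no path from $a$ to a vertex of $B$ contains another vertex of~$A$.}
Let $F$ be the component of $G\setminus(A\cup N(A))$ that contains the connected set $B\cup\{z_2,\dots,z_k\}$. Each $s\in N(F)$ lies outside $A$ and has a neighbour in $A$. We show that the sets $N(s)\cap A$, for $s\in N(F)$, form a chain under inclusion. If not, there are $s,s'\in N(F)$ and $u,v\in A$ such that $s$ sees $u$ but not $v$, and $s'$ sees $v$ but not $u$. Join $s$ to $s'$ by a path with interior in $F$, possibly a single edge. With $u,v$ it forms a hole, and this contradicts (2) for $z=z_1$ and the set~$F$.

So some $a\in A$ sees all of $N(F)$. On a path from a vertex of $B$ to $a$, the first vertex outside $F$ is in $N(F)$, and the next one must be $a$. This proves~(4).

\medskip
Choose such an $a$, and choose $b\in B$ symmetrically. A path of length at least~3 from $a$ to $b$ contains no other vertex of $A\cup B$ and no common neighbour of $a,b$. So (3) gives:

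\claim{5}{On a path of length at least $3$ from $a$ to $b$, no interior vertex that belongs to $C$ has a neighbour in~$Z$.}
We show that this property makes $\{a,b\}$ the pair we want.

\claim{6}{$\{a,b\}$ is an even pair.}
Let $P$ be an odd path from $a$ to $b$. It has length at least~3, and by Lemma~\ref{parity}(a) it has an odd number of $T$-edges. Cut $P$ at the vertices that have a neighbour in $Z$, and let $Q$ be a piece with an odd number of $T$-edges. By (5), an end of $Q$ that belongs to $C$ is $a$ or $b$, so $Q$ has length at least~2. Its interior vertices have no neighbour in $Z$, and therefore $Q$ is disjoint from $Z$. If $Q=P$, then $P\cup Z$ is an odd hole. So by symmetry $b\notin Q$.

Join the ends of $Q$ by a path with interior in $Z$, to obtain a hole $H$ with the same $T$-edges as $Q$. By Lemma~\ref{parity}(b), $H\cap C$ consists of two adjacent vertices $u,v$. Each of them is $a$ or an interior vertex of $Q$. Hence the connected set $F=\{z_2,\dots,z_k,b\}$ is anticomplete to $\{u,v\}$. But every vertex of $T\cup Z$ has a neighbour in $F$, and $H$ meets $Z$. This contradicts Lemma~\ref{key} with $X=T$, and proves~(6).

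\claim{7}{No strict quasi-prism has ends $a,b$.}
Let $S$ be one, labelled as in Section~\ref{basic}. By symmetry, $a\ne a'$. The set $S$ avoids $T$, and (5) applies to every vertex of $S\setminus\{a,b\}$.

Let $Y$ be $Z$, or $\{t\}$ for some $t\in T$. Then $Y$ is not anticomplete to $\{c,d\}$. Otherwise the connected set $(S_1\setminus\{a'\})\cup Y\cup S_2$ contradicts Lemma~\ref{hat} for the hole $S_3\cup S_4$ and its hat $a'$. Taking $Y=Z$ and using (5), we find that $c$ and $d$ are not both in $C$. Taking $Y=\{t\}$, we find that each $t\in T$ sees $c$ or~$d$.

In fact each $t\in T$ sees two of $a',c,d$. For suppose, by symmetry, that it sees only $c$. A path from $t$ to $a'$ with interior in $S_1$ forms a hole with $c$, and $d$ is a hat of this hole at $a'c$. The connected set $(S_4\setminus\{d\})\cup S_2$ contains a neighbour of $d$ and a neighbour of $t$, contrary to Lemma~\ref{hat}.

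It follows that two of $a',c,d$ are in $C$. Otherwise two of them are joined by an antipath with interior in $T$; it has length at least~3 by the last paragraph, and forms a long antihole with $b$. So we may assume that $a',d\in C$ and $c\notin C$. By (5), $\{a',d\}$ is anticomplete to~$Z$.

Each of $a',d$ has exactly one neighbour in the connected set
\[
(S_1\setminus\{a'\})\cup Z\cup S_2\cup(S_4\setminus\{d\}),
\]
in $S_1$ and in $S_4$ respectively. A path between these neighbours within this set forms a hole $H$ with $a',d$, and $H$ meets $Z\cup S_2$. The connected set $F=Z\cup S_2\cup(S_3\setminus\{c\})$ is anticomplete to $\{a',d\}$. It contains $b\in C$ and a neighbour of $c$. It also contains a vertex of $H$, and hence a neighbour of that vertex. This contradicts (2) for $z=c$, and proves~(7).

\medskip
By (6) and (7), $\{a,b\}\subseteq C$ is a special even pair of $G$. \qed

\subsection{Algorithmic consequences}

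Once $Z$ is known, the proof of (4) finds $a$ in linear time: compute the component $F$ and pick a vertex of $A$ that sees all of $N(F)$. The same holds for $b$. This is the selection step of the colouring algorithm of~\cite{LMRT}, which runs in time $O(n^2m)$ on Artemis graphs with $n$ vertices and $m$ edges. Claims (4) to (7) justify that step directly. They do not change the running time.

\end{document}
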